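\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}
\setlist[itemize]{noitemsep,topsep=2pt,leftmargin=13mm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf The weak saturation number of $\boldsymbol{K_{s,t}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is weakly $F$-saturated if it contains no copy of $F$ and its missing edges can be inserted one after another, each completing a new copy of $F$. The least size of such a graph on $n$ vertices is denoted by $\wsat(n,F)$. Let $2\le s<t$ and write $t-s=q(s-1)+b$ with $1\le b\le s-1$. We prove that
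$\wsat(n,K_{s,t})=(s-1)(n-t+1)+\binom t2+q\binom s2+\binom b2$
for all $n\ge s+2t-3$, and that this expression is a lower bound for all $n\ge s+t$. For unbalanced $K_{s,t}$ with $s\ge2$ and large $n$, the value was previously known only if $s=2$ or $t=s+1$. In all the other cases, our formula gives a negative answer to a question of Kronenberg, Martins, and Morrison.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Given a graph $F$, a graph $G$ is called {\sl weakly $F$-saturated} if $G$ contains no copy of $F$ and its missing edges can be listed as $f_1,f_2,\ldots$ so that each $f_i$ lies in a copy of $F$ once $f_1,\ldots,f_i$ have been added to $G$. The {\sl weak saturation number} $\wsat(n,F)$ is the least number of edges in such a graph of order $n$. If the process is confined to a host graph $\Gamma$ in place of $K_n$, then the corresponding minimum is written $\wsat(\Gamma,F)$.

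This notion goes back to Bollob\'as \cite{Bol}, whose conjecture on $\wsat(n,K_r)$ was proved by Lov\'asz \cite{Lov}. The complete bipartite graphs have been settled only in special cases. Stars were treated by Borowiecki and Sidorowicz \cite{BS}, and $K_{2,3}$ by Faudree, Gould, and Jacobson \cite{FGJ}. Kalai \cite{Kal} showed that $\wsat(n,K_{t,t})=(t-1)n-\binom{t-1}2$ for $n\ge4t-4$. Kronenberg, Martins, and Morrison \cite{KMM} obtained this formula for $n\ge3t-3$. For $2\le s<t$, they also proved that
\begin{equation}\label{old}
(s-1)(n-t+1)+\binom t2\le\wsat(n,K_{s,t})\le(s-1)(n-s)+\binom t2,
\end{equation}
the lower bound for $n\ge3t-3$ and the upper bound for $n\ge2(s+t)-3$. The two bounds agree if $t=s+1$, and Question 2 of \cite{KMM} asks whether the upper bound is always attained for large $n$.

Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{MMT} confirmed this for $s=2$. They proved for $t\ge3$ and $n\ge t+2$ that $\wsat(n,K_{2,t})=n-2+\binom t2$, except that one more edge is needed if $t$ is even and $n\le2t-2$. They also found $\wsat(s+t,K_{s,t})$. Later, Akhmejanova, Vorobyev, and Zhukovskii \cite{AVZ} determined $\wsat(s+t+1,K_{s,t})$ for $s\ge3$ when $s=t$ or $\gcd(s,t)=1$, and gave bounds for other small values of $n$. To our knowledge, \eqref{old} has remained the best estimate for large $n$ whenever $s\ge3$ and $t\ge s+2$. We close the gap in \eqref{old} for all $s$ and $t$.

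\begin{theorem}\label{main}
Let $2\le s<t$, and let $q,b$ be the integers with $t-s=q(s-1)+b$ and $1\le b\le s-1$. Then, for every $n\ge s+2t-3$,
\begin{equation}\label{formula}
\wsat(n,K_{s,t})=(s-1)(n-t+1)+\binom t2+q\binom s2+\binom b2.
\end{equation}
\end{theorem}

The upper bound in \eqref{old} exceeds \eqref{formula} by $q\binom{s-1}2+(b-1)(s-1-b/2)$. Hence, if $s\ge3$ and $t\ge s+2$, then neither bound in \eqref{old} is the true value. For instance, $\wsat(n,K_{3,5})=2n+3$ for $n\ge10$, while \eqref{old} gives $2n+2$ and $2n+4$. For $s=2$, the formula and the range of $n$ are those of Theorem 1.1(iii) of \cite{MMT}.

The lower bound, which takes up most of the paper, needs no assumption on $n$ beyond the trivial one.

\begin{theorem}\label{lower}
With $s,t,q,b$ as in Theorem \ref{main}, the right side of \eqref{formula} is a lower bound on $\wsat(n,K_{s,t})$ for every $n\ge s+t$.
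\end{theorem}

The condition $n\ge s+2t-3$ in Theorem \ref{main} cannot be relaxed in general. Indeed, \eqref{formula} fails at $n=s+2t-4$ if $s=2$ and $t$ is even \cite{MMT}. It also fails there for $K_{3,5}$ and $K_{4,5}$, since $\wsat(9,K_{3,5})=22$ and $\wsat(10,K_{4,5})=29$ by \cite{AVZ}. We do not determine $\wsat(n,K_{s,t})$ for $n<s+2t-3$.

Theorem \ref{main} also settles Question 3 of \cite{KMM} for hosts $K_{\ell,m}$ with $\ell,m\ge t$ and $n=\ell+m\ge s+2t-3$. For these hosts, $\wsat(K_{\ell,m},K_{s,t})=(s-1)(n-s+1)+(t-s)^2$; see \cite{MS,KMM}. So,
\[
\wsat(n,K_{s,t})-\wsat(K_{\ell,m},K_{s,t})=\frac{s-1}{2}\Big(s-q\big((q-1)(s-1)+2b-2\big)\Big).
\]
Considering $q=0$, $q=1$, and $q\ge2$ in turn, one sees that this difference is positive exactly when $2t<5s$.

Our proof of the lower bound follows the saturation process and records the $s$-sets that acquire $t-1$ common neighbors, as was done for pairs in \cite{MMT}. To these sets we attach linear conditions on symmetric matrices, in the spirit of \cite{Kal,KMM}, except that our conditions depend on the process. This reduces Theorem \ref{lower} to a Tur\'an-type inequality for sequences of sets, which we prove in Section \ref{systems}. The reduction and the matching construction are given in Section \ref{determination}. We use the following two classical results.
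\begin{itemize}
\item[(B)] A connected graph of maximum degree at most $c$ is $c$-colorable, unless it is $K_{c+1}$, or $c=2$ and it is an odd cycle (Brooks \cite{Bro}).
\item[(K)] If the nonzero entries of a real matrix are algebraically independent, then its rank is the largest number of nonzero entries with no two in a row or column \cite{Edm}. By K\H{o}nig's theorem, this is the least number of rows and columns covering all nonzero entries.
\end{itemize}

We now fix some notation. From here on, $s,t,q,b$ are as in Theorem \ref{main} and $d=s-1$. Thus,
\[
1\le b\le d,\qquad t-1=(q+1)d+b,\qquad s+t-1=(q+2)d+b+1.
\]
For a graph $H$, we write $e(H)$ for its number of edges, $H[K]$ for the subgraph induced on $K$, $N_H[i]$ for the closed neighborhood of $i$, and $\alpha(K)$ for the independence number of $H[K]$. Components are identified with their vertex sets. Two sets of vertices are {\sl separated} if they are disjoint and no edge joins them. For an indexed family of sets $S_i$, we put $S(K)=\bigcup_{i\in K}S_i$.

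\section{A Tur\'an-type inequality for sequences of sets}\label{systems}

In this section, we are given finite sets $S_i,Y_i,Z_i$ and integers $\eps_i\ge0$, for $i=1,\ldots,t$, with the following properties.
\begin{itemize}
\item[(S.1)] $|S_i|=s$ for every $i$, and $|S(K)|\ge|K|+d$ for every nonempty $K\subseteq\{1,\ldots,t\}$.
\item[(S.2)] $|Z_i|=t-1+\eps_i$, $Y_i\subseteq S_i\setminus Z_i$, and $|Y_i|=\max\{s-\eps_i,0\}$ for every $i$.
\end{itemize}
We call the indices {\sl steps} and the elements of the sets {\sl points}. A step $i$ is {\sl full} if $\eps_i=0$, in which case $Y_i=S_i$. Let $H$ be the graph on the steps in which $j<i$ are adjacent if and only if $S_j\not\subseteq Z_i$. Our aim is the following inequality.

\begin{theorem}\label{turan}
We have $\eps_1+\cdots+\eps_t+e(H)\ge(q+1)\binom s2+\binom b2$.
\end{theorem}

We begin with three consequences of the definitions.

\begin{observation}\label{basic}
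The following statements hold.
\begin{itemize}
\item[{\rm(i)}] Let $i,j$ be distinct nonadjacent steps. If $j<i$ or $j$ is full, then $Y_i\cap S_j=\varnothing$. In particular, $Y_i\cap Y_j=\varnothing$ always, and $S_i\cap S_j=\varnothing$ if both steps are full.
\item[{\rm(ii)}] If $\eps_x\le s$ and all steps of $K$ are smaller than $x$ and nonadjacent to $x$, then $|S(K)|+|Y_x|\le s+t-1$.
\item[{\rm(iii)}] If $F$ is a set of steps and $i\notin F$, then $|S(F)\setminus Y_i|\ge|F|$.
\end{itemize}
\end{observation}

\begin{proof}
In (i), either $S_j\subseteq Z_i$, or $S_i\subseteq Z_j$ and $S_j=Y_j$. In (ii), we have $S(K)\subseteq Z_x$. For (iii), apply (S.1) to $F\cup\{i\}$ if $i$ is full, and otherwise apply it to $F$ and use $|Y_i|\le d$.
\end{proof}

The {\sl load} of a step $i$ in a set $J$ containing it is $\eps_i+\deg_{H[J]}(i)$. We construct sets $J_d\supseteq\cdots\supseteq J_0\supseteq J_{-1}=\varnothing$ such that all loads in $J_c$ are at most $c$. Starting from the set of all steps, delete steps of current load at least $s$, one at a time, as long as possible. Let $J_d$ be what remains.

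Suppose that $J_c$ has been defined, where $c\ge0$. A component of $H[J_c]$ is called {\sl exceptional of level $c$} if it is a complete graph of order $c+1$, or if $c=2$ and it is an odd cycle of length at least $5$. Its steps have degree $c$, so they are full. Choose a maximum independent set $I_c$ of $H[J_c]$ that contains the largest step of each exceptional component of level $c$. Subject to this, let $I_c$ have as many full steps as possible, and then let its sum be as small as possible. To obtain $J_{c-1}$, first delete from $J_c$ all steps of $I_c$ that have load $c$. Then delete further steps of current load $c$, one at a time, as long as possible.

A step of $J_c\setminus I_c$ is a {\sl private neighbor} of $i\in I_c$ if $i$ is its only neighbor in $I_c$. The next lemma records what we need about this construction.

\begin{lemma}\label{layers}
We have
\begin{equation}\label{sum}
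st-(\eps_1+\cdots+\eps_t)-e(H)\le|J_0|+\cdots+|J_d|.
\end{equation}
Moreover, the following statements hold for $0\le c\le d$.
\begin{itemize}
\item[{\rm(i)}] Every step of $I_c\cap J_{c-1}$ has load less than $c$ in $J_c$.
\item[{\rm(ii)}] Any two private neighbors of a step of $I_c$ are adjacent.
\item[{\rm(iii)}] If $i\in I_c$ lies in no exceptional component of level $c$ and has a full private neighbor $j$, then $i$ is full and $i<j$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting a step of load $\lambda$ from $J$ decreases $\sum_{i\in J}(s-\eps_i)-e(H[J])$ by $s-\lambda$. The steps outside $J_d$ were deleted with $\lambda\ge s$. A step of $J_c\setminus J_{c-1}$ was deleted with $\lambda=c$, and it belongs to exactly $s-c$ of the sets $J_0,\ldots,J_d$. This proves \eqref{sum}. Part (i) holds by construction. Parts (ii) and (iii) follow from the choice of $I_c$, by replacing a step of $I_c$ with two or one of its private neighbors, respectively.
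\end{proof}

An exceptional component $P$ is called {\sl tight} if it is complete and $|S(P)|\le2d$, or if it is a cycle of length at least $5$ and $|S_i\cap S_j|\ge2$ for all its edges $ij$. Otherwise, it is called {\sl loose}. Below, ``cycle'' always refers to an exceptional component that is not complete. Let $\tau_c$ be the number of tight components of level $c$. Note that all components of level $0$ are tight.

\begin{observation}\label{exc}
Let $P$ be an exceptional component of level $c$ and put $\alpha=\alpha(P)$. Then $|P|=\alpha c+1$, the largest step of $P$ is not in $J_{c-1}$, and the following statements hold.
\begin{itemize}
\item[{\rm(i)}] Every exceptional component of level at most $c$ is contained in $P$ or separated from $P$.
\item[{\rm(ii)}] If $P$ is complete and $c\ge1$, then $P\cap J_{c-1}$ is a complete exceptional component of level $c-1$. If $P$ is a cycle, then $P\cap J_1$ induces one edge and $\alpha-1$ isolated steps.
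\item[{\rm(iii)}] $P$ contains exactly one exceptional component of each of the levels $1,\ldots,c$, and exactly $\alpha$ of level $0$. Also, $|P\cap I_{c'}|=\alpha$ for $0\le c'\le c$.
\item[{\rm(iv)}] If $P$ is tight and $c\ge1$, then $P$ contains a tight component of level $c-1$. Hence, $\tau_0\ge\cdots\ge\tau_d$.
\item[{\rm(v)}] If $P$ is loose, then $|S(P)|\ge\alpha s+d$.
\end{itemize}
\end{observation}

\begin{proof}
Part (i) holds since $P$ is a component of $H[J_c]$. All steps of $P\cap I_c$ have load $c$, and once they are deleted the other steps of $P$ have smaller load. So $P\cap J_{c-1}=P\setminus I_c$, which gives (ii)--(iv). Part (v) is the definition if $P$ is complete. If $P$ is a cycle with an edge $ij$ such that $|S_i\cap S_j|\le1$, then $P$ has $\alpha+1$ steps that induce only the edge $ij$. Their sets cover at least $(\alpha+1)s-1$ points by Observation \ref{basic}(i).
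\end{proof}

We bound $|J_c|$ in two ways. The first bound applies when there are few tight components. It is proved by removing closed neighborhoods, as in the greedy proof of Tur\'an's theorem.

\begin{lemma}\label{first}
If $\tau_c\le1$, then $|J_c|\le(q+1)c+1+\min\{b,c+1\}$.
\end{lemma}

\begin{proof}
For $K\subseteq J_c$, let $\delta(K)=1$ if $H[K]$ has a $c$-regular component, and let $\delta(K)=0$ otherwise. Such a component is a component of $H[J_c]$ and consists of full steps. So $\delta(K')\le\delta(K)$ for $K'\subseteq K$. We claim that for each nonempty $K\subseteq J_c$ there is an integer $r\ge1$ with
\begin{equation}\label{greedy}
|K|\le rc+\delta(K)\qquad\text{and}\qquad|K|\le|S(K)|-d-(r-1)(d-c).
\end{equation}
We use induction on $|K|$.

First, suppose that $H[K]$ is $c$-regular and disconnected. Then it has a component $P$ that is not a tight component, and so $c\ge1$. Put $\ell=\alpha(P)+1$ if $P$ is loose, and $\ell=\alpha(P)$ if $P$ is not exceptional. By (B) and Observations \ref{basic}(i) and \ref{exc}(v), we have $|P|\le\ell c$ and $|S(P)|\ge\ell d$. Thus $|P|\le|S(P)|-\ell(d-c)$. Since $S(P)\cap S(K\setminus P)=\varnothing$, if $r'$ works for $K\setminus P$, then $r'+\ell$ works for $K$.

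In all other cases, choose $i\in K$ as follows. If $K$ has steps that are not full, take the largest of them. Otherwise, take a step of minimum degree in $H[K]$. Put $K'=K\setminus N_H[i]$. Then $Y_i\cap S(K')=\varnothing$ by Observation \ref{basic}(i), and
\[
|K\setminus K'|\le c+1-\eps_i=|Y_i|-(d-c).
\]
Moreover, $|K\setminus K'|\le c$ unless $H[K]$ is connected and $c$-regular, in which case $\delta(K)=1$ and $\delta(K')=0$. Hence $r=1$ works if $K'=\varnothing$, by (S.1). Otherwise, if $r'$ works for $K'$, then $r'+1$ works for $K$. The claim follows.

We may assume that $J_c\ne\varnothing$. Let $x$ be its largest step and put $K=J_c\setminus N_H[x]$. Then $|J_c\setminus K|\le c+1-\eps_x$ and $|S(K)|\le|Z_x|=t-1+\eps_x$. If $K=\varnothing$, we are done. Otherwise, \eqref{greedy} gives
\[
|J_c|\le(r+1)c+2\qquad\text{and}\qquad|J_c|\le(q+1)c+1+b-(r-q-1)(d-c).
\]
The assertion follows from the first inequality if $r\le q$, from both if $r=q+1$, and from the second if $r\ge q+2$, since $b-d+c\le\min\{b,c\}$.
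\end{proof}

Tight components can make $J_c$ larger than the bound of Lemma \ref{first}. The next lemma shows that their steps use up additional points, and this will make the later layers smaller.

\begin{lemma}\label{hall}
Let $I$ be an independent set of $H$, let $Q$ be a tight component, and let $F\subseteq Q\setminus I$ be such that each step of $F$ has exactly one neighbor in $I$. Then $|S(F)\setminus Y(I)|\ge|F|$.
\end{lemma}

\begin{proof}
For $i\in I$, let $F_i$ be the set of neighbors of $i$ in $F$, and call these sets classes. By Observation \ref{basic}(i), $S(F_i)$ misses $Y_{i'}$ for all $i'\in I\setminus\{i\}$. In particular, Observation \ref{basic}(iii) gives the assertion if at most one class is nonempty.

Let $Q$ be complete, and let $\varnothing\ne F_i\ne F$. The set $S(F\setminus F_i)$ misses $Y_i$ and has at least $d+|F\setminus F_i|$ points. As $|S(Q)|\le2d$, we get $|Y_i\cap S(Q)|\le d-|F\setminus F_i|$. Therefore, by (S.1),
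\[
|S(F_i)\setminus Y(I)|\ge(d+|F_i|)-(d-|F\setminus F_i|)=|F|.
\]

Now, let $Q$ be a cycle. It has no triangle, so no point lies in three of its sets. If $j,j'\in F$ are adjacent and in different classes, then $S_j\cap S_{j'}$ has at least two points and misses $Y(I)$. Give one of these points to $j$ and another to $j'$. Let $F'$ be the set of steps of $F$ that have received no point. The sets $F'\cap F_i$ are pairwise separated, and $S(F')$ contains none of the points given out. Applying Observation \ref{basic}(iii) to each $F'\cap F_i$, we find $|F'|$ further points in $S(F)\setminus Y(I)$.
\end{proof}

For the second bound on $|J_c|$, we need a few more terms. The largest step of a tight component of level $c$ is called a {\sl marked step} of level $c$. A step is {\sl eligible} at level $c$ if it lies in an exceptional component that has level $c$ or contains a tight component of level $c$. If the largest step eligible at level $c$ lies in a loose component of level $c$, then we call it the {\sl leader} of level $c$. Marked steps and leaders of level $c$ belong to $J_c\setminus J_{c-1}$, so no step plays two of these roles. Put
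\[
\beta_c=\begin{cases}\tau_c&\text{if level $c$ has a leader,}\\ \max\{\tau_c-1,0\}&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad w_c=\beta_0+\cdots+\beta_{c-1}.
\]

\begin{lemma}\label{second}
For each $c\in\{0,\ldots,d\}$, there is an integer $r$ such that
\[
|J_c|\le rc+1+\beta_c\qquad\text{and}\qquad|J_c|\le s+t-1-w_c-r(d-c).
\]
\end{lemma}

\begin{proof}
If $J_c=\varnothing$, then $w_c=0$ and we take $r=0$. So, let $J_c\ne\varnothing$ and put $I=I_c$. For $j\in J_c$, let $\kappa(j)=|N_H[j]\cap I|$, which is at least $1$. Let $U$ be the set of steps $j$ with $\kappa(j)=1$ that lie in an exceptional component of level less than $c$. Let $x$ be the largest step that belongs to $I\cup U$ or is eligible at level $c$. Let $\Lambda$ be the set of loose components of level $c$ that do not contain $x$, and put $r=|I|+|\Lambda|$.

If $x$ lies in a loose component of level $c$, then it is the leader of level $c$. So, in any case, there are at most $|\Lambda|+1+\beta_c$ exceptional components of level $c$. By (B), $|J_c|$ is at most $c|I|$ plus the number of these components. Since $\Lambda=\varnothing$ for $c=0$, the first inequality follows.

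For the second inequality, we will apply Observation \ref{basic}(ii) to $x$. We define a set $P$ and an independent set $I'$ according to the following three cases.
\begin{itemize}
\item[(C.1)] The step $x$ is eligible at level $c$. Let $P$ be an exceptional component that shows this, and let $\ell\ge c$ be its level. Then $x$ is the largest step of $P$. Put $I'=(I\setminus P)\cup(I_\ell\cap P)$.
\item[(C.2)] The step $x$ is not eligible at level $c$ and $x\in U$. Among the exceptional components of level less than $c$ that contain $x$, let $P$ be the one of largest level. Let $i$ be the step in $N_H[x]\cap I$, and put $I'=(I\setminus\{i\})\cup\{x\}$. Note that $i$ is full, by Lemma \ref{layers}(iii) if $i\ne x$.
\item[(C.3)] Neither of the above holds, so that $x\in I$ and $x$ lies in no exceptional component of level at most $c$. Put $P=\varnothing$ and $I'=I$.
\end{itemize}
In each case, $x$ is the largest step of $I'$ and, by Observation \ref{exc}(iii),
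\begin{equation}\label{same}
\sum_{i\in I'}|Y_i|=\sum_{i\in I}|Y_i|.
\end{equation}
By Observation \ref{exc}(i) and the choice of $P$, every exceptional component of level less than $c$ is contained in $P$ or separated from $P$. Also, every $L\in\Lambda$ is separated from $P\cup\{x\}$. This is clear when $x\in J_c$. When $x\notin J_c$, we are in (C.1) and $P$ contains a tight component of level $c$, so it contains no loose one of that level by Observation \ref{exc}(iii).

Let $R\subseteq J_{c-1}$ consist of the following steps.
\begin{itemize}
\item[(R.1)] The marked steps of level less than $c$ that are not in $P$.
\item[(R.2)] The leaders of level less than $c$ that are larger than $x$ and not in $P$.
\item[(R.3)] If $P$ is a cycle and $c\ge1$, a set of $\alpha(P)-1$ steps of $P$. For $c\le2$, take the isolated steps of $H[P\cap J_1]$. For $c\ge3$, take any $\alpha(P)-1$ pairwise nonadjacent steps of the path $P\setminus N_H[x]$, which has $2\alpha(P)-2$ steps.
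\end{itemize}
We claim that
\begin{equation}\label{many}
|R|\ge w_c.
\end{equation}
Let $A$ be the set of levels $c'<c$ such that $P$ contains a tight component of level $c'$. By Observation \ref{exc}(iii), the types (R.1) and (R.3) together provide $\tau_0+\cdots+\tau_{c-1}-|A|$ steps. We have $\beta_{c'}\le\tau_{c'}$ for all $c'$. If $c'\in A$, then either $\beta_{c'}=\tau_{c'}-1$ or level $c'$ has a leader. Such a leader is not in $P$, because $P$ contains no loose component of level $c'$. It is larger than $x$, because $x\in P$ is eligible at level $c'$. So it is a step of type (R.2), and \eqref{many} follows.

Let $F=\{j\in R\setminus I\mid\kappa(j)=1\}$. If $\lambda_i$ denotes the load of $i$ in $J_c$, then the closed neighborhood of $i$ in $H[J_c]$ has $|Y_i|-(d-c)-(c-\lambda_i)$ steps. Hence,
\[
|J_c|=\sum_{i\in I}\big(|Y_i|-(d-c)\big)-\sum_{i\in I}(c-\lambda_i)-\sum_{j\in J_c}\big(\kappa(j)-1\big).
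\]
By Lemma \ref{layers}(i), each step of $R\setminus F$ contributes at least $1$ to one of the last two sums. Thus,
\begin{equation}\label{count}
|J_c|\le\sum_{i\in I}|Y_i|-|I|(d-c)-|R\setminus F|.
\end{equation}

We next examine $F$. It is contained in $U$, so it has no step of type (R.2). It has no step of type (R.3) if $c\le2$, since these steps belong to $I$ for $c=1$ and satisfy $\kappa=2$ for $c=2$. Every $j\in F$ is smaller than $x$ and nonadjacent to $x$. In (C.1) and (C.2), this holds because $j$ is separated from $P$ or is of type (R.3). In (C.3), it holds by Lemma \ref{layers}(iii). Furthermore, $j\notin I'$ and $j$ has exactly one neighbor in $I'$. In (C.1), this is because $j$ is separated from $P$. In (C.2) with $i\ne x$, it is because $j$ is not a private neighbor of $i$, by Lemma \ref{layers}(ii). In the remaining cases, $I'=I$.

Now, partition $F\cup\bigcup\Lambda$ into the following parts, and count for each part $D$ the points of $S(D)\setminus Y(I')$.
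\begin{itemize}
\item The components $L\in\Lambda$. By Observations \ref{basic}(i) and \ref{exc}(v), each gives at least $d$ points. Also, $|F\cap L|\le c$, since $L\setminus I$ has exactly $c$ steps with $\kappa=1$. So $L$ gives at least $|F\cap L|+d-c$ points.
\item The sets $F\cap Q$, where $Q$ is maximal among the tight components of level less than $c$ and is contained neither in $P$ nor in a member of $\Lambda$. Each gives at least $|F\cap Q|$ points by Lemma \ref{hall}.
\item The single steps of $F$ of type (R.3). Each gives at least one point by Observation \ref{basic}(i) and (iii).
\end{itemize}
These parts consist of full steps and are pairwise separated, so the points counted are distinct. All steps of $(I'\setminus\{x\})\cup F\cup\bigcup\Lambda$ are smaller than $x$ and nonadjacent to $x$. Therefore, Observation \ref{basic}(i) and (ii) yield
\[
\sum_{i\in I'}|Y_i|+|F|+|\Lambda|(d-c)\le s+t-1.
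\]
Together with \eqref{same}, \eqref{many}, and \eqref{count}, this proves the second inequality.
\end{proof}

It remains to add up the bounds.

\begin{proof}[Proof of Theorem \ref{turan}]
Put $m_c=\min\{b,c+1\}$ and $z_c=|J_c|-(q+1)c-1$. Since $t=s+qd+b$, we have
\[
\sum_{c=0}^d\big((q+1)c+1+m_c\big)=(q+1)\binom s2+s+bs-\binom b2=st-(q+1)\binom s2-\binom b2.
\]
In view of \eqref{sum}, it suffices to prove that $z_0+\cdots+z_d\le m_0+\cdots+m_d$.

Let $h$ be the least $c<d$ with $z_c\ge\beta_c+m_c$, and let $h=d$ if there is no such $c$. By Lemma \ref{second}, there is an integer $r$ with
\begin{equation}\label{two}
z_h\le(r-q-1)h+\beta_h\qquad\text{and}\qquad z_h\le b+h-w_h-(r-q-2)(d-h).
\end{equation}
We claim that
\begin{equation}\label{key}
z_h\le m_h+h-w_h.
\end{equation}
For $h=d$, this is the second inequality in \eqref{two}. For $h<d$, the first inequality gives $(r-q-1)h\ge m_h\ge1$, so $r\ge q+2$. This proves \eqref{key} if $m_h=b$. Otherwise $m_h=h+1$, so $r\ge q+3$ and $z_h\le b+2h-d-w_h\le2h-w_h$. The claim follows.

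By the choice of $h$ and \eqref{key},
\[
\sum_{c=0}^hz_c\le\sum_{c=0}^{h-1}(\beta_c+m_c-1)+m_h+h-w_h=\sum_{c=0}^hm_c.
\]
If $h=d$, we are done. If $h<d$, then $z_h\ge\beta_h+m_h$ and \eqref{key} give $\beta_0+\cdots+\beta_h\le h$. So $\beta_{c'}=0$, and hence $\tau_{c'}\le1$, for some $c'\le h$. By Observation \ref{exc}(iv), $\tau_c\le1$ for every $c>h$. Lemma \ref{first} now gives $z_c\le m_c$ for every $c>h$, which completes the proof.
\end{proof}

\section{Determination of $\boldsymbol{\mathrm{wsat}(n,K_{s,t})}$}\label{determination}

We start with the upper bound. For $q=0$, the graph below is obtained from a bipartite graph by adding a clique in one part, an idea taken from \cite{KMM}. Here the clique has only $s$ vertices.

\begin{lemma}\label{upper}
If $n\ge s+2t-3$, then $\wsat(n,K_{s,t})$ is at most the right side of \eqref{formula}.
\end{lemma}

\begin{proof}
Partition a set of $n$ vertices into sets $X_0,R_1,\ldots,R_q,O_0,O_1,\ldots,O_q,W$ with $|X_0|=|O_0|=d+b$ and $|R_a|=|O_a|=d$ for $1\le a\le q$. Put $X_a=X_0\cup R_1\cup\cdots\cup R_a$ and $O=O_0\cup\cdots\cup O_q$. Then $|X_q|=|O|=t-1$ and $|W|=n-2t+2\ge d$. Fix an $s$-subset $O^*$ of $O_0$, and let $G$ have the following edges:
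\begin{itemize}
\item a clique on $s$ vertices of $X_0$;
\item all edges between $X_0$ and $R_1\cup\cdots\cup R_q\cup O_0$;
\item all edges between $R_a$ and $R_{a'}$, for $a\ne a'$;
\item all edges between $R_a$ and $O^*\cup O_a$, for $1\le a\le q$;
\item $d$ edges from each vertex of $W$ to $O$.
\end{itemize}
Thus,
\[
e(G)=\binom s2+(d+b)(t-1)+\binom q2d^2+qd(s+d)+d(n-2t+2).
\]
Expanding $\binom t2$ by means of $t=s+qd+b$ shows that this equals the right side of \eqref{formula}. It is enough to show that all missing edges of $G$ can be added, each in a new copy of $K_{s,t}$. Indeed, that property survives the deletion of an edge from a copy of $K_{s,t}$, so $G$ then has a weakly $K_{s,t}$-saturated spanning subgraph.

Call a set $C$ of at least $s$ vertices {\sl linked} if it has at least $t-1$ common neighbors in the current graph. If $C$ is linked and $y$ has $d$ neighbors in $C$, then $y$ can be joined to any other vertex $z$ of $C$. For the part of size $s$, take $z$ and these $d$ neighbors. For the other part, take $y$ and $t-1$ common neighbors of $C$. In particular, a linked set that contains a clique of order $s$ can be completed to a clique, by treating the vertices of that clique first.

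We show by induction on $a$ that we can make $X_a$ a clique that is completely joined to $R_{a+1},\ldots,R_q$ and to $O_0,\ldots,O_a$. For $a=0$, this holds because $X_0$ is linked. Suppose that it has been done for some $a<q$, and put $B=R_{a+2}\cup\cdots\cup R_q\cup O^*$. For each $x\in X_a$, the set $R_{a+1}\cup\{x\}$ is linked, because $(X_a\setminus\{x\})\cup B$ has $t-1$ vertices. So we can join $O_{a+1}$ completely to $X_a$. Now, fix a $d$-subset $D$ of $X_a$. For each $y\in R_{a+1}$, the set $D\cup\{y\}$ is linked, because $(X_a\setminus D)\cup B\cup O_{a+1}$ has $t$ vertices. So we can join $y$ to all other vertices of $R_{a+1}\cup O_0\cup\cdots\cup O_a$. This completes the induction.

At this point, $X_q$ is a clique that is completely joined to $O$. Hence $O$ is linked, and we can join $W$ completely to $O$. Then $X_q\cup W$ is linked and can be completed to a clique, which has at least $t-1+d$ vertices. Finally, $D\cup\{y\}$ is linked for every $d$-subset $D$ of $X_q$ and every $y\in O$. So all edges inside $O$ can be added.
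\end{proof}

We now deduce the lower bound from Theorem \ref{turan}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $G$ be a weakly $K_{s,t}$-saturated graph on a set $V$ of $n\ge s+t$ vertices, and let $f_1,f_2,\ldots$ be an order in which its missing edges can be added. For each $f_h$, fix a copy of $K_{s,t}$ that it completes. Associate with $f_h$ the pair $(S,T)$, where $S$ is the part of size $s$ and $T$ is the other part with the endpoint of $f_h$ removed. So $|T|=t-1$, and all edges between $S$ and $T$ are present before $f_h$ is added. List these pairs in order. Then, for each $s$-subset $S$ of $V$, append a pair $(S,T)$ in which $T$ is any $(t-1)$-subset of $V\setminus S$.

Call a sequence of $s$-sets {\sl sparse} if any $j\ge1$ of its terms cover at least $j+d$ vertices. Go through the list, and select a pair whenever the sequence of the selected sets $S$ remains sparse. Let $(S_1,T_1),\ldots,(S_m,T_m)$ be the selected pairs. Choose vectors $\mathbf a_1,\ldots,\mathbf a_m\in\mathbb R^V$ such that $\mathbf a_i$ has support $S_i$ and all the nonzero entries are algebraically independent. Let $A_i$ be the span of $\mathbf a_1,\ldots,\mathbf a_i$. For $D\subseteq V$, write $\mathbb R^D$ for the space of vectors supported in $D$.

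If $|D|\le d$, then the sets $S_i\setminus D$ satisfy Hall's condition. By (K), the restrictions of the vectors $\mathbf a_i$ to $V\setminus D$ are linearly independent. Hence $\dim A_i=i$ and
\begin{equation}\label{mds}
A_m\cap\mathbb R^D=\{0\}\qquad\text{whenever }|D|\le d.
\end{equation}
Suppose that a set $S$ is rejected when exactly $i$ pairs have been selected. Then there is a nonempty $K\subseteq\{1,\ldots,i\}$ with $S\subseteq S(K)$ and $|S(K)|=|K|+d$. The vectors $\mathbf a_j$ with $j\in K$ span a subspace of codimension $d$ in $\mathbb R^{S(K)}$, which must meet $\mathbb R^S$ nontrivially. By \eqref{mds}, $A_i$ contains a vector with support exactly $S$. In particular, every $s$-subset of $V$ is the support of a vector in $A_m$. Considering the $s$-sets that contain a fixed $d$-set, we get $m\ge n-d$. By sparseness, $m=n-d$, and so $m>t$.

For $0\le i\le m$, let $\mathcal M_i$ be the space of real symmetric matrices $M$, indexed by $V$, such that $M_{uv}=0$ for all edges $uv$ of $G$ and $M\mathbf a=0$ for all $\mathbf a\in A_i$. No separate condition is put on the diagonal, so $\dim\mathcal M_0=\binom{n+1}2-e(G)$.

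Let $M\in\mathcal M_i$. We claim that $M$ vanishes on every edge $f_h$ whose pair $(S,T)$ precedes the $(i+1)$-st selected pair in the list, and on every $f_h$ if $i=m$. To see this, use induction on $h$. Write $f_h=xy$ with $x\in S$, and take $\mathbf a\in A_i$ with support $S$. The edges from $y$ to $S\setminus\{x\}$ are present before $f_h$ is added, so $M$ vanishes on them. Now $(M\mathbf a)_y=0$ gives $M_{xy}=0$, as claimed.

It follows that the matrices in $\mathcal M_m$ are diagonal. Since they annihilate $A_m$, we have $\mathcal M_m=\{0\}$. It also follows that $M\mathbf a_i$ vanishes on $T_i$ for all $M\in\mathcal M_{i-1}$. By the symmetry of $M$, the vector $M\mathbf a_i$ is orthogonal to $A_{i-1}$. The map $M\mapsto M\mathbf a_i$ on $\mathcal M_{i-1}$ has kernel $\mathcal M_i$, so
\begin{equation}\label{drop}
\dim\mathcal M_{i-1}-\dim\mathcal M_i\le n-\dim\big(A_{i-1}+\mathbb R^{T_i}\big).
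\end{equation}
For $i>t$, we use \eqref{mds} to bound the right side of \eqref{drop} by $n-d-i+1$. For $i\le t$, we write it as $n-t+1-\rho_i$, where $\rho_i$ is the rank of the matrix whose rows are the restrictions of $\mathbf a_1,\ldots,\mathbf a_{i-1}$ to $V\setminus T_i$. Summing over $i$ gives
\[
\binom{n+1}2-e(G)\le t(n-t+1)-\sum_{i=1}^t\rho_i+\binom{n-t-d+1}2,
\]
that is,
\begin{equation}\label{edges}
e(G)\ge d(n-t+1)+\binom t2-\binom s2+\sum_{i=1}^t\rho_i.
\end{equation}

Fix $i\le t$. By (K), the nonzero entries of the matrix defining $\rho_i$ can be covered by $\rho_i$ rows and columns. Let $\eps_i$ be the number of columns in such a cover, and let $Z_i$ be the union of $T_i$ with the set of these columns. Every row $j<i$ with $S_j\not\subseteq Z_i$ belongs to the cover, so
\[
\rho_i\ge\eps_i+\big|\{j<i\mid S_j\not\subseteq Z_i\}\big|.
\]
As $S_i\cap T_i=\varnothing$, we may choose $Y_i\subseteq S_i\setminus Z_i$ of size $\max\{s-\eps_i,0\}$. Then (S.1) and (S.2) hold, and Theorem \ref{turan} gives $\rho_1+\cdots+\rho_t\ge(q+1)\binom s2+\binom b2$. Substituting this in \eqref{edges} completes the proof.
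\end{proof}

Theorem \ref{main} now follows from Lemma \ref{upper} and Theorem \ref{lower}.

\end{document}
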